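\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\l{\lambda}
\def\nn{{\mathbf n}}
\def\Sym{\mathfrak{Sym}}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\def\Proof{\noindent\emph{Proof.}\quad}
\def\qed{\hfill $\square$\medskip}


\begin{document}

\title{\large\sc Shifting the argument of a Hall-Littlewood polynomial,
one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lascoux's expansion of the modified
Hall-Littlewood polynomial $Q'_\l(X+1)$. The opposite shift
$X\to X-1$ is an ordered product of $t$-exponentials, one for each
column of the diagram. Euler's identity inverts each factor, and the
expansion is read off from the reversed product. We add short proofs of
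the factorization of $Q'_\l(t^r-X)$ and of an identity of Warnaar.
\end{abstract}

\section{Introduction}

Counting partitions led Euler \cite[Ch.~XVI]{Euler} to two deformations
of the exponential. With $(t)_k=(1-t)\cdots(1-t^k)$, they can be written
$$ e(y)=\sum_{k\geq 0}\frac{(-y)^k}{(t)_k}\ ,\qquad
   E(y)=\sum_{k\geq 0} t^{\binom k2}\,\frac{y^k}{(t)_k}\ , $$
and they satisfy\footnote{Comparing coefficients gives
$e(ty)=(1+y)\,e(y)$ and $E(y)=(1+y)\,E(ty)$. The product $e(y)E(y)$ is
therefore invariant under $y\to ty$, hence equal to its constant term.}
\begin{equation}\label{Euler}
  e(y)\,E(y)=1\, .
\end{equation}

The two shifts $X\to X-1$ and $X\to X+1$ of the argument of a symmetric
function are also inverse to each other. On Hall-Littlewood polynomials,
the first is easy to compute. The second is the main theorem of
Lascoux \cite[Th.~3.1]{Lascoux}, which is Theorem~\ref{th:Add} below. Up
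to normalization, its coefficients count the subgroups of given type of
a finite abelian $p$-group; see \cite{Remarks} for their history.

We show that the passage from the first shift to the second is nothing
more than (\ref{Euler}), used once in each column. The formula does not
have to be known beforehand, and there is no induction on partitions and
no sum of $t$-binomials to evaluate. The complete proof, starting from
the definition of the polynomials, occupies Sections \ref{sec:HL} and
\ref{sec:Add}. Ordered products of the kind we use occur in Korff's work
on $q$-bosons \cite{Korff}. The final note says what is borrowed, and
compares the argument with earlier ones.

The two other theorems of \cite{Lascoux} are reproved, independently of
the main one, as Theorems \ref{th:1-X} and \ref{th:Warnaar}.

\medskip
Let $\Sym$ be the ring of symmetric functions of an alphabet $X$, over
$\Q(t)$. Arguments are understood in the sense of $\l$-rings, so that
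$p_i(X\pm1)=p_iX\pm1$. The complete functions are written $S_dX$, with
$S_0=1$ and $S_d=0$ for $d<0$, and $\sigma_1X=\sum_d S_dX$.

For a partition $\l$, the height of column $i$ is $\l^\sim_i$, and the
multiplicity of the part $i$ is $m_i(\l)=\l^\sim_i-\l^\sim_{i+1}$. We put
$$ b_\l=\prod_{i\geq1}(t)_{m_i(\l)}\, ,\qquad
 \nn(\l/\mu)=\sum_{i\geq1}\binom{\l^\sim_i-\mu^\sim_i}{2}\, ,\qquad
 \nn(\l)=\nn(\l/0)=\sum_j (j-1)\l_j\, . $$
The $t$-binomial $\tbin mk$ is $(t)_m/\bigl((t)_k(t)_{m-k}\bigr)$ for
$0\leq k\leq m$, and $0$ otherwise.

\section{Hall-Littlewood Polynomials}\label{sec:HL}

Take auxiliary variables $z_1,\ldots,z_n$, and let $\langle\ \rangle_X$
be the linear map
$$ \langle z^v\rangle_X=S_{v_1}X\cdots S_{v_n}X\, ,\qquad v\in\Z^n\, .$$
For $u\in\Z^n$, the \emph{modified Hall-Littlewood polynomial} is
\begin{equation}\label{Def}
 Q'_uX=\langle z^uK\rangle_X\, ,\qquad
 K=\prod_{1\leq i<j\leq n}\frac{1-z_i/z_j}{1-tz_i/z_j}\ ,
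\end{equation}
where $K$ is expanded in powers of $t$.\footnote{This is Littlewood's
definition by raising operators \cite[III.2]{Mac}. It is also the
definition used in \cite{Lascoux}, because
$\langle z^v\prod_{i<j}(1-z_i/z_j)\rangle_X$ is the Jacobi-Trudi
determinant of index $v$. Only finitely many terms
$z^u\prod(z_i/z_j)^{r_{ij}}$ contribute: requiring the exponents of
$z_n,z_{n-1},\ldots$ to be non-negative bounds the $r_{ij}$ in turn.}
Since $z_n$ has no positive exponent in $K$, a final zero of $u$ may be
erased. The $Q'_\l$ indexed by partitions are homogeneous, and
unitriangular in the products $S_{\l_1}S_{\l_2}\cdots$ for the dominance
order. They are therefore a basis of $\Sym$.

We need a single exchange rule:
\begin{equation}\label{Exchange}
  Q'_{\ldots,a-1,a,\ldots}=t\,Q'_{\ldots,a,a-1,\ldots}\ .
\end{equation}
Indeed, if the two entries are in positions $i,i+1$, the difference of
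the two sides is the image of
$$ (z_{i+1}-tz_i)\,\frac{1-z_i/z_{i+1}}{1-tz_i/z_{i+1}}=z_{i+1}-z_i $$
multiplied by a series symmetric in $z_i,z_{i+1}$. The map
$\langle\ \rangle_X$ is invariant under the exchange of $z_i$ and
$z_{i+1}$, so this image is zero.

Subtracting $1$ is now immediate. The result is the dual form of the
classical Pieri rule \cite[III (3.2)]{Mac}, and we derive it as in
\cite{Lascoux}.

\begin{proposition}\label{prop:Sub}
For every partition $\l$,
\begin{equation}\label{Sub}
 Q'_\l(X-1)=\sum_\mu Q'_\mu X\ \prod_{i\geq1}(-1)^{k_i}
   \tbin{\l^\sim_i-\l^\sim_{i+1}}{k_i}\, ,
\end{equation}
where $\mu^\sim_i=\l^\sim_i-k_i$, and the $k_i$ range independently over
$0\leq k_i\leq m_i(\l)$.
\end{proposition}

\Proof Let $n=\ell(\l)$. Since $S_d(X-1)=S_dX-S_{d-1}X$ for all
$d\in\Z$, replacing $X$ by $X-1$ in (\ref{Def}) multiplies $z^\l K$ by
$\prod_j(1-1/z_j)$. Thus
$$ Q'_\l(X-1)=\sum_{v\in\{0,1\}^n}(-1)^{|v|}\,Q'_{\l-v}X\, . $$
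Fix, for each $i$, the number $k_i$ of parts equal to $i$ that are
lowered. The block of these $m_i(\l)$ equal parts becomes a word in the
letters $i$ and $i-1$. Rule (\ref{Exchange}) sorts it, with a factor $t$
for each pair in which $i-1$ precedes $i$, and these factors add up to
$\tbin{m_i(\l)}{k_i}$ over all such words.\footnote{This is the usual
description of $t$-binomials by inversions. Separating words according
to their last letter gives
$\tbin mk=\tbin{m-1}{k-1}+t^k\tbin{m-1}{k}$.}
When all blocks are sorted, the index is the partition obtained by
shortening each column $i$ of $\l$ by $k_i$ boxes. \qed

\section{Adding $1$}\label{sec:Add}

The coefficient of $Q'_\mu X$ in $Q'_\l(X+1)$ is, by definition, the
value at $1$ of the skew polynomial $Q'_{\l/\mu}$.

\begin{theorem}[Lascoux]\label{th:Add}
For every partition $\l$, one has
$$ Q'_\l(X+1)=\sum_{\mu\subseteq\l}\aleph(\l/\mu)\,Q'_\mu X\, ,$$
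where, with $k_i=\l^\sim_i-\mu^\sim_i$ and $\nu_j=\l^\sim_{\mu_j}$,
\begin{equation}\label{Aleph}
 \aleph(\l/\mu)
 =\prod_{i\geq1}t^{\binom{k_i}2}\tbin{\l^\sim_i-\mu^\sim_{i+1}}{k_i}
 =b_\mu^{-1}\,t^{\nn(\l/\mu)}\prod_{j=1}^{\ell(\mu)}
   \bigl(1-t^{\nu_j-j+1}\bigr)\, .
\end{equation}
\end{theorem}

The two expressions in (\ref{Aleph}) differ only by a grouping of
factors. The rows of $\mu$ of length $i$ are those with
$\mu^\sim_{i+1}<j\leq\mu^\sim_i$. They contribute
$(t)_{\l^\sim_i-\mu^\sim_{i+1}}/(t)_{k_i}$ to the last product, and
division by $(t)_{m_i(\mu)}$ gives the $i$-th binomial.

Two things change between (\ref{Sub}) and (\ref{Aleph}): the sign
$(-1)^k$ becomes $t^{\binom k2}$, and $\l^\sim_{i+1}$ becomes
$\mu^\sim_{i+1}$. The first change comes from inverting $e$, and the
second from reversing a product.

\medskip
\noindent\emph{Proof of the theorem.}\quad
Work in the space of symmetric functions of degree at most $N=|\l|$,
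which both shifts preserve. Write $W_{c_1,\ldots,c_N}$ for the
polynomial $Q'$ whose diagram has columns of heights
$c_1\geq\cdots\geq c_N\geq c_{N+1}=0$. Let $L_i$ be the nilpotent
operator that takes a box off column $i$:
$$ W_{\ldots,c_i,\ldots}\,L_i=(1-t^{c_i-c_{i+1}})\,
   W_{\ldots,c_i-1,\ldots}\ , $$
the result being $0$ when $c_i=c_{i+1}$. Operators are written on the
right, and so are applied from left to right. One has
\begin{equation}\label{Power}
 W_{\ldots,c_i,\ldots}\,\frac{L_i^k}{(t)_k}
 =\tbin{c_i-c_{i+1}}{k}\,W_{\ldots,c_i-k,\ldots}\ .
\end{equation}

Apply $e(L_1),e(L_2),\ldots$ to a basis element, in this order. When
$e(L_i)$ acts, columns $i$ and $i+1$ both still have their initial
heights. By (\ref{Power}), Proposition~\ref{prop:Sub} therefore says
that
\begin{equation}\label{Forward}
 f(X-1)=f\ e(L_1)\,e(L_2)\cdots e(L_N)\, .
\end{equation}
Taking inverses with (\ref{Euler}), we get
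\begin{equation}\label{Backward}
 f(X+1)=f\ E(L_N)\cdots E(L_2)\,E(L_1)\, .
\end{equation}
Take $f=Q'_\l$. This time, when $E(L_i)$ acts, column $i$ still has
height $\l^\sim_i$, but column $i+1$ has already reached its final
height $\mu^\sim_{i+1}$. By (\ref{Power}), column $i$ is lowered to any
height $\mu^\sim_i=\l^\sim_i-k_i$ between $\mu^\sim_{i+1}$ and
$\l^\sim_i$, with coefficient
$t^{\binom{k_i}2}\tbin{\l^\sim_i-\mu^\sim_{i+1}}{k_i}$. Each partition
$\mu\subseteq\l$ is thus obtained exactly once, with coefficient
$\aleph(\l/\mu)$. \qed

For example, $Q'_{22}=W_{22}$ has two columns, and
\begin{align*}
 W_{22}\,E(L_2)&=W_{22}+(1+t)W_{21}+t\,W_{20}\, ,\\
 W_{22}\,E(L_2)E(L_1)&=W_{22}+(1+t)\bigl(W_{21}+W_{11}\bigr)
   +t\bigl(W_{20}+(1+t)W_{10}+t\,W_{00}\bigr)\, .
\end{align*}
Returning to rows, one reads
$$ Q'_{22}(X+1)=Q'_{22}+(1+t)Q'_{21}+(1+t)Q'_2+t\,Q'_{11}
   +t(1+t)Q'_1+t^2\, , $$
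as can be checked from $Q'_{22}=S_{22}+tS_{31}+t^2S_4$.

By homogeneity, adding a letter $x$ instead of $1$ multiplies
$\aleph(\l/\mu)$ by $x^{|\l/\mu|}$. Adding $x_1,\ldots,x_n$ one after
the other expresses $Q'_\l(x_1+\cdots+x_n)$ as a sum over chains of
partitions. This is the formula in terms of plane partitions given in
\cite{Lascoux}.

\section{Argument $1-X$}

The next factorization is obtained in \cite{Lascoux} from
Theorem~\ref{th:Add}, the charge of tableaux, and a factorization of
Schur functions due to Berele and Regev. It also follows directly from
(\ref{Def}) if one detaches the first row, as in Jing's construction by
vertex operators \cite{Jing}.

\begin{theorem}[Lascoux]\label{th:1-X}
Let $X=\{x_1,\ldots,x_n\}$ and $R(y)=\prod_{j=1}^n(y-x_j)$. Let
$\l=[n+\nu_1,\ldots,n+\nu_k,\zeta_1,\zeta_2,\ldots]$ be a partition,
with $\nu_k\geq0$. Then, for every integer $r\geq0$,
$$ Q'_\l(t^r-X)=t^{\nn(\nu)+r|\nu|}\,R(t^r)R(t^{r+1})\cdots
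   R(t^{r+k-1})\ Q'_\zeta(t^{r+k}-X)\, . $$
\end{theorem}

\Proof Let $y$ be a letter and $A=y-X$. The generating function
$\prod_j(1-wx_j)/(1-wy)$ shows that $S_dA=y^{d-n}R(y)$ for $d\geq n$.
Take $a\geq n$ and a partition $\mu$. Calling $z_0$ the variable
attached to the first entry, one has
$$ Q'_{a,\mu}A=\Bigl\langle z_0^a\,z^\mu K
   \prod_{j\geq1}\frac{1-z_0/z_j}{1-tz_0/z_j}\Bigr\rangle_A\ . $$
All exponents of $z_0$ are at least $n$, so one may set $z_0=y$ and
multiply by $y^{-n}R(y)$. Now $(1-yw)/(1-tyw)$ is the generating
function of the $S_d(ty-y)$. The factors $(1-y/z_j)/(1-ty/z_j)$
therefore change the argument $A$ into $A+ty-y$, and
$$ Q'_{a,\mu}(y-X)=y^{a-n}\,R(y)\,Q'_\mu(ty-X)\, . $$
Apply this to the first $k$ rows of $\l$, with
$y=t^r,t^{r+1},\ldots,t^{r+k-1}$. \qed

For instance, when $X=\{x\}$, two steps give
$Q'_{31}(1-x)=(1-x)(t-x)$.

\section{Generating Functions}

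Let $P_\l X=b_\l^{-1}Q'_\l\bigl(X(1-t)\bigr)$. In this section we use
the Cauchy formula \cite[III (4.4)]{Mac}, in its two equivalent forms
\begin{equation}\label{Cauchy}
 \sigma_1\bigl(XY(1-t)\bigr)=\sum_\l b_\l\,P_\l X\,P_\l Y\, ,\qquad
 \sigma_1(XY)=\sum_\l P_\l X\,Q'_\l Y\, .
\end{equation}
Write $A_{\l\mu}$ for the coefficient of $Q'_\mu X$ in (\ref{Sub}).
Replacing $Y$ by $Y\pm1$ in the second form gives
\begin{equation}\label{Pieri}
 \sigma_1X\ P_\mu X=\sum_{\l\supseteq\mu}\aleph(\l/\mu)\,P_\l X\, ,
 \qquad
 \sigma_1(-X)\,P_\mu X=\sum_{\l\supseteq\mu}A_{\l\mu}\,P_\l X\, .
\end{equation}

Lascoux deduces Warnaar's identity \cite[Th.~1.1]{Warnaar} from the
values of $\aleph$. One can do without them, because a symmetric
triangular matrix is diagonal. Put
$$ \theta(\l,\nu)=t^{\nn(\l)+\nn(\nu)-\sum_i\l^\sim_i\nu^\sim_i}\, . $$

\begin{theorem}[Warnaar]\label{th:Warnaar}
One has
$$ \sum_{\l,\nu}\theta(\l,\nu)\,P_\l X\,P_\nu Y
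   =\sigma_1\bigl(X+Y+(t^{-1}-1)XY\bigr)\, . $$
\end{theorem}

\Proof Let $F$ be the left-hand side. Lowering $\l^\sim_i$ by $k$
multiplies $\theta(\l,\nu)$ by
$t^{\binom k2+k(\nu^\sim_i-\l^\sim_i+1)}$. We use the $t$-binomial
theorem
$\sum_k(-y)^kt^{\binom k2}\tbin mk=\prod_{j=1}^{m}(1-yt^{j-1})$ in each
column, as in \cite[\S6]{Lascoux}. By (\ref{Pieri}), the coefficient of
$P_\l X\,P_\nu Y$ in $\sigma_1(-X)F$ is
$$ \sum_\mu A_{\l\mu}\,\theta(\mu,\nu)=\theta(\l,\nu)\prod_{i\geq1}
   \prod_{j=1}^{m_i(\l)}\bigl(1-t^{\nu^\sim_i-\l^\sim_i+j}\bigr)\, . $$
For $\nu=\l$, this is $t^{-|\l|}b_\l$. For $\nu\not\supseteq\l$, it is
zero. Indeed, if $i$ is the last column with $\nu^\sim_i<\l^\sim_i$,
then $\nu^\sim_i\geq\nu^\sim_{i+1}\geq\l^\sim_{i+1}$, so that
$j=\l^\sim_i-\nu^\sim_i$ occurs in the product.

Multiplication by $\sigma_1(-Y)$ sends $P_\nu Y$ to itself plus terms
indexed by partitions strictly containing $\nu$. Hence
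$\sigma_1(-X-Y)F$ still involves only pairs $\l\subseteq\nu$, and has
the same diagonal coefficients. But this series is symmetric in $X$ and
$Y$, so only its diagonal remains. By (\ref{Cauchy}),
$$ \sigma_1(-X-Y)\,F=\sum_\l t^{-|\l|}b_\l\,P_\l X\,P_\l Y
   =\sigma_1\bigl((t^{-1}-1)XY\bigr)\, . $$
Multiplying by $\sigma_1(X+Y)$ gives the theorem. \qed

\section{Note}

Theorem~\ref{th:Add} has several earlier proofs. Lascoux \cite{Lascoux}
starts from the same definition and the same sorting of blocks. He then
verifies the formula by a double induction, on the length and on the
weight of $\l$, splitting an infinite sum of non-dominant terms in two
and recombining the two contributions. Konvalinka and Lauve
\cite[Th.~1]{KL} prove the first formula in (\ref{Pieri}) by induction
on the degree. They use both classical Pieri rules, and an identity on
sums of products of $t$-binomials which they factor over columns and
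check case by case. The formula is also a limit of evaluations of skew
Macdonald polynomials due to Rains and to Warnaar (see \cite{Remarks}).
Van Peski \cite{VP} obtains it by degenerating formulas for higher spin
Hall-Littlewood polynomials, and points out its equivalence with a
formula of Kirillov. In the proof above, all that follows the elementary
Proposition~\ref{prop:Sub} is the inversion of the product
(\ref{Forward}).

The ordered products themselves are not new. The $L_i$ are hopping
operators of $q$-bosons. When the twist parameter is set to zero, the
two Baxter operators $Q^\pm$ of Korff \cite[\S4]{Korff} become, up to
normalization and labelling, products of the form (\ref{Forward}) and
(\ref{Backward}). He constructs them from the Yang-Baxter equation, and
shows that they are inverse to each other on the infinite chain. Duval
and Pasquier \cite{DP} identify the Pieri rule for vertical strips with
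a Baxter operator. What we add is the observation that this
factorization can be read directly from (\ref{Exchange}), and that its
inversion is a complete proof of Lascoux's theorem.

\end{document}
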